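\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\R}{\mathbf{R}}
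\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Twisted Hodge groups of Hilbert schemes of points on surfaces with determinant and tautological coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L.~Fu computed the twisted Hodge groups of the Douady spaces of points on a compact complex surface for the natural line bundles coming from the symmetric powers. We extend his theorem to all determinant line bundles and to all tensor products of tautological bundles. The symmetric algebra in his formula is replaced by the homology of a sheaf of Lie superalgebras on the surface. For determinant line bundles, and for a single tautological bundle, we describe the relevant algebras by explicit residues. This answers the two questions raised by Fu. In the second case we also obtain all the higher direct images under the Hilbert--Chow morphism in closed form.
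\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hilbert schemes of points and their twisted Hodge groups}

Let $S$ be a compact complex surface, not necessarily K\"ahler. We write $\Hilb^nS$ for its Douady space of $n$ points, $\pi\colon \Hilb^nS\to S^{(n)}$ for the Hilbert--Chow morphism, and $\varpi\colon S^n\to S^{(n)}$ for the quotient map. A line bundle $L$ on $S$ gives a line bundle $L_n=\pi^*(\varpi_*L^{\boxtimes n})^{\fS_n}$. A vector bundle $F$ gives the \emph{tautological bundle} $F^{[n]}$, with fibre $H^0(F|_\xi)$ at $\xi$. Put $\OO(E)=\det\OO_S^{[n]}$. The bundles $L_n\otimes\OO(rE)$, $r\in\mathbb{Z}$, are the \emph{determinant line bundles}. We study the \emph{twisted Hodge groups}
\[
H^{p,q}(\Hilb^nS,\cF):=H^q(\Hilb^nS,\Omega^p\otimes\cF).
\]
The closest earlier results are the following.
\begin{itemize}
\item \emph{The bundles $L_n$} (Fu \cite[Theorem 1.1]{Fu}):
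\begin{equation}\label{eq:Fu}
\bigoplus_{n,p,q}H^{p,q}(\Hilb^nS,L_n)x^py^qt^n\cong\Sym^\bullet\mathbb{H},\qquad
\mathbb{H}:=\bigoplus_{k\ge1}\bigoplus_{p,q}H^{p,q}(S,L^{k})x^{p+k-1}y^{q+k-1}t^k.
\end{equation}
This was conjectured in \cite{BFK}. For projective $S$ and trivial $L$ it is due to G\"ottsche--Soergel \cite{GS}.
\item \emph{The case $p=0$.} Tautological bundles and their tensor products were studied by Danila \cite{Da}, Haiman \cite{Hai}, Scala \cite{Sc} and Krug \cite{Kr}.
\item \emph{Euler characteristics.} For projective $S$, G\"ottsche \cite{Go} computed the $\chi_y$-genus with values in $L_n\otimes\OO(rE)$, up to two universal series which drop out when $K_S$ is numerically trivial.
\end{itemize}
Fu asks for the twisted Hodge groups with values in $L_n\otimes\OO(rE)$, and for those with values in $F^{[n]}$ \cite[Questions 8.3 and 8.4]{Fu}. We treat both problems by one generalization of \eqref{eq:Fu}.

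\subsection{Main result: twisted Hodge groups as Lie algebra homology}

Fix a line bundle $L$, an integer $r\ge0$, and a vector bundle $W=W_1\oplus\dots\oplus W_m$ on $S$, each $W_j$ being declared even or odd. Set
\[
\cF_n:=L_n\otimes\OO(rE)\otimes\Sym^\bullet(W^{[n]}).
\]
Symmetric algebras are always taken in the super sense. Thus the last factor is the sum of all tensor products of symmetric or exterior powers of the $W_j^{[n]}$. Every statement is meant separately in each multidegree with respect to the $W_j$. The parity of a class in $H^{p,q}(\Hilb^nS,\cF_n)$ is $p+q+rn$ plus its parity in $W$.

Let $P_k\subset\Hilb^kS$ be the locus of subschemes supported at a single point. It has codimension $k-1$. The sheaf
\[
\cB_k^p:=\pi_*\cH^{k-1}_{P_k}(\Omega^p\otimes\cF_k)
\]
is supported on the small diagonal of $S^{(k)}$, so we may view it as a sheaf of vector spaces on $S$.

To describe it, attach to a Young diagram $\lambda\subset\mathbb{N}^2$ the sum $B_\lambda$ and the product $T_\lambda$ of the monomials $q_1^iq_2^j$, $(i,j)\in\lambda$. Let $\mathsf{w}$ be the supercharacter of a fibre of $W$, and let $\Exp$ be the plethystic exponential. Define $b_k^p$ by
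\begin{equation}\label{eq:char}
\sum_\lambda(-1)^{r|\lambda|}t^{|\lambda|}\,T_\lambda^r\,\Exp[\mathsf{w}B_\lambda]\prod_\chi\frac{1-x\chi}{1-\chi}
=\Exp\Bigl[\sum_{k,p}\frac{(-1)^{k-1+p+rk}\,b_k^p\,x^pt^k}{(1-q_1)(1-q_2)}\Bigr].
\end{equation}
Here $|\lambda|$ is the number of cells, and $\chi$ runs over $q_1^{a+1}q_2^{-l}$ and $q_1^{-a}q_2^{l+1}$ for all cells, with $a$ and $l$ the arm and leg in the directions of $i$ and $j$.

\begin{theorem}\label{thm:main}
Let $S$ be a compact complex surface, and let $L,r,W$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Residue maps define brackets $\{\,,\}\colon\cB_k^p\otimes_\CC\cB_{k'}^{p'}\to\cB_{k+k'}^{p+p'}$, which make $\g:=\bigoplus_{k,p}\cB_k^p[-k]\,x^pt^k$ a sheaf of graded Lie superalgebras on $S$.
\item There is a canonical isomorphism with Chevalley--Eilenberg homology
\[
\bigoplus_{n,p,q}H^{p,q}(\Hilb^nS,\cF_n)x^py^qt^n\cong H^{\mathrm{Lie}}\bigl(\R\Gamma(S,\g)\bigr),
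\]
where $y$ records the cohomological degree. In particular, the left side is the cohomology of a differential on
\[
\Sym^\bullet\Bigl(\bigoplus_{k\geq 1}\bigoplus_{p,q}H^q(S,\cB_k^p)x^py^{q+k-1}t^k\Bigr)
\]
whose leading term is induced by the bracket.
\item Each $b_k^p$ is the supercharacter of a representation $B_k^p$ of $\mathrm{GL}_2\times\prod_j\mathrm{GL}_{\operatorname{rk}W_j}$. The sheaf $\cB_k^p$ is coherent on $S^{(k)}$ and has a finite filtration whose associated graded is the vector bundle $B_k^p(\Omega_S^1,W)\otimes L^k$ on $S$.
\end{enumerate}
\end{theorem}

For $r=0$ and $W=0$ one has $\cB_k^p=\Omega_S^{p-k+1}\otimes L^k$ and the bracket vanishes, which is \eqref{eq:Fu}. Serre duality $H^{p,q}(\cF^\vee)\cong H^{2n-p,2n-q}(\cF)^\vee$ covers the dual bundles, and in particular the determinant line bundles with $r<0$.

\begin{rmk}[A differential is unavoidable]\label{rmk:needed}
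Let $S$ be a product of two elliptic curves, and let $L$ be an external product of bidegree $(1,4)$ or $(2,2)$. For every tensor bundle $T$ and all $k,q$, the number $h^q(S,T\otimes L^k)$ is the same in the two cases. Since $-2E$ is the class of the exceptional divisor, $H^0(\Hilb^2S,L_2\otimes\OO(2E))$ is the kernel of $\Sym^2H^0(L)\to H^0(L^2)$. It has dimension $2$ in the first case and $1$ in the second. So no formula in terms of these numbers alone can exist.
\end{rmk}

\subsection{Application I: determinant line bundles}

In local coordinates $(z,w)$ on $S$, let $\gamma^*$ denote the substitution
\[
w=g(z)=\sum_{j=0}^Ng_jz^j,\qquad dw=g'(z)\,dz+\sum_jz^jdg_j,
\]
where the $g_j$ are independent variables and $N$ is at least the number of points considered. On $S^k$ we substitute the same $g$ in each factor.

\begin{theorem}\label{thm:line}
Let $W=0$ and $r\ge1$. Then $\g$ is generated by $\cB_1^\bullet=\Omega_S^\bullet\otimes L$. More precisely, the iterated bracket $\{\cdots\{\{\omega_1,\omega_2\},\omega_3\},\dots,\omega_k\}$ defines a surjection of coherent sheaves
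\[
\varpi_*(\Omega^p_{S^k}\otimes L^{\boxtimes k})\longrightarrow\cB_k^p.
\]
In local coordinates and a local trivialization of $L$, its kernel is generated by the polynomial forms $\omega$ such that
\begin{equation}\label{eq:res}
\Res_{z_k=z_1}\cdots\Res_{z_2=z_1}\frac{\gamma^*\omega\wedge\beta}{\prod_{i<j}(z_j-z_i)^r}=0
\end{equation}
for every polynomial $\beta$ in the power sums of $z_1,\dots,z_k$ and their differentials. Here only the terms divisible by $dz_1\cdots dz_k$ are kept, and the residues are taken with $z_1+\dots+z_k$ fixed.
\end{theorem}

This presents $\g$ as an explicit quotient of a free Lie superalgebra, with no reference to Hilbert schemes. Already for $r=p=1$, the twisted Hodge numbers contain a full table of graded Betti numbers. (A different link between Hilbert schemes and syzygies is due to Voisin \cite{Vo}.)

\begin{cor}\label{cor:syz}
Suppose that $H^i(S,L)=H^i(S,\Omega_S^1\otimes L^k)=0$ for all $i,k\ge1$. Put $M=\bigoplus_{k\ge1}H^0(S,\Omega_S^1\otimes L^k)$. Then
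\[
H^{1,q}(\Hilb^nS,L_n\otimes\OO(E))\cong\operatorname{Tor}^{\Sym^\bullet H^0(L)}_{n-q-1}(M,\CC)_n.
\]
\end{cor}

\subsection{Application II: tautological bundles}

Take even variables $a_j$ and odd variables $\theta_j$, and put $\tau(z)=\sum_{j\ge1}(a_jz^j+z^{j-1}dz\,\theta_j)$. Let $\alpha$ be a germ of $L^k$-valued form at $s\in S$. Using coordinates centred at $s$ and a trivialization of $L$, set
\begin{equation}\label{eq:rho}
\rho_k(\alpha):=t^k\Res_{z=0}\bigl(z^{-k}e^{k\tau}\gamma^*\alpha\bigr)\big|_{g_0=0}.
\end{equation}
The residue is the coefficient of $z^{-1}dz$, with $dz$ written on the left. It is a polynomial in the $a_j,\theta_j,g_j,dg_j$; the odd variable $dg_0$ is retained.

\begin{theorem}\label{thm:taut}
Let $L$ be a line bundle and $F$ a vector bundle on a compact complex surface $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a supercommutative $\OO_S$-algebra $\cN=\bigoplus_{m\ge0}\cN_m$, with each $\cN_m$ a vector bundle, and differential operators $\Omega^\bullet_S\otimes L^k\to\cN_k$, $\alpha\mapsto\hat\alpha$, with the following property. For each $s$, the assignment $\hat\alpha(s)\mapsto\rho_k(\alpha)$ identifies the fibre of $\cN$ at $s$ with the algebra generated by the residues \eqref{eq:rho}. For the filtration by powers of $\cN_{>0}$,
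\[
\operatorname{gr}\cN\cong\bigotimes_{k\ge1}{\textstyle\bigwedge^\bullet}(L^k)\otimes\Sym^\bullet(\Omega_S^1\otimes L^k)\otimes{\textstyle\bigwedge^\bullet}(\omega_S\otimes L^k),
\]
with ordinary symmetric and exterior algebras on the right.
\item Give $\hat\alpha$ the degree $x^{i+k-1}y^kt^k$ for $\alpha\in\Omega^i_S\otimes L^k$. Then $H^{p,q}(\Hilb^nS,L_n\otimes F^{[n]})$ is the cohomology in degree $x^py^{q+1}t^n$ of
\[
\Bigl(\Sym^\bullet\mathbb{H}\otimes A^{0,\bullet}(S,F\otimes\cN_{>0}),\ \ \bar\partial+\sum_\alpha\hat\alpha\,\frac{\partial}{\partial\alpha}\Bigr),
\]
where $\alpha$ runs over Dolbeault representatives of a homogeneous basis of $\mathbb{H}$.
\end{enumerate}
\end{theorem}

The higher direct images have a closed form. For a partition $\lambda$ of $n$ with $\ell$ parts, let $\iota_\lambda\colon S^\ell\to S^{(n)}$ send $(s_i)$ to $\sum\lambda_is_i$, and let $\Aut\lambda\subset\fS_\ell$ be the group permuting equal parts. Let $D_\ell\subset S^\ell\times S$ be the reduced union of the loci $\{s_i=s\}$. Let $F^{\{\ell\}}$ be the direct image on $S^\ell$ of $(\OO\boxtimes F)|_{D_\ell}$. This sheaf appears in \cite{Hai,Sc}.

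\begin{theorem}\label{thm:direct}
For all $p,q,n$ there is a canonical isomorphism
\[
R^q\pi_*(\Omega^p\otimes F^{[n]})\cong\bigoplus_{\lambda\vdash n,\ \ell=n-q}\Bigl(\iota_{\lambda*}\bigl(\Omega^{p-q}_{S^\ell}\otimes F^{\{\ell\}}\bigr)\Bigr)^{\Aut\lambda}.
\]
\end{theorem}

\begin{cor}\label{cor:numbers}
Put $u_k=(xy)^{k-1}t^k$ and $e_n^{p,q}=\chi\bigl(R^q\pi_*(\Omega^p\otimes L_n\otimes F^{[n]})\bigr)$. Then $\sum(-1)^{p+q}e_n^{p,q}x^py^qt^n$ equals
\[
\prod_{k\ge1}\prod_{i=0}^2(1-x^iu_k)^{-(-1)^i\chi(\Omega_S^i\otimes L^k)}\cdot
\chi\Bigl(S,\,F\otimes\Bigl(1-\prod_{k\ge1}\frac{(1-u_kL^k)(1-x^2u_k\,\omega_SL^k)}{1-xu_k\,\Omega_S^1L^k+x^2u_k^2\,\omega_SL^{2k}}\Bigr)\Bigr).
\]
At $y=1$ this is the generating series of the genera $\chi_{-x}(\Hilb^nS,L_n\otimes F^{[n]})$. If $L$ is a sufficiently high power of an ample line bundle, depending on $n$ and $F$, then $e_n^{p,q}=h^{p,q}(\Hilb^nS,L_n\otimes F^{[n]})$.
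\end{cor}

\subsection{Method of proof}

The proof of \eqref{eq:Fu} uses the projection formula, so it needs coefficients pulled back from $S^{(n)}$. We instead form the Cousin complex of $\Omega^p\otimes\cF_n$ for the filtration of $\Hilb^nS$ by the number of distinct points, and prove that its direct image computes $\R\pi_*(\Omega^p\otimes\cF_n)$. The only obstruction lies in the top direct image. There, global generation reduces the problem to Fu's computation of $\R\pi_*\Omega^p$, which we use as an input.

The depth estimates are those underlying the theory of perverse coherent sheaves \cite{AB}; see \cite{Du,Xi} for that theory on symplectic singularities. The passage from a factorizable Cousin complex to a Lie algebra is modelled on Beilinson--Drinfeld \cite[\S3.4]{BD}. Theorems \ref{thm:taut} and \ref{thm:direct} were suggested by an identity of Carlsson--Rodriguez Villegas \cite{CRV}, recalled in Section \ref{sec:final}, but their proofs do not use it.

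\section{Cousin complexes}

Let $Y$ be a complex space or a complex algebraic variety, filtered by closed subspaces
\[
Y=Y_0\supset Y_1\supset\dots\supset Y_e\supset Y_{e+1}=\emptyset.
\]
Let $j_c$ be the inclusion of $Y\setminus Y_{c+1}$. We write $\R\Gamma_Z$ for the sheaf version of local cohomology. The following depth estimate holds in both categories; see \cite[Chapter II, \S3]{BS} for the analytic case. If $\cG$ is a coherent Cohen--Macaulay sheaf of pure dimension $m$, then
\begin{equation}\label{eq:depth}
\cH^i_Z(\cG)=0\qquad\text{for } i<m-\dim Z.
\end{equation}

\subsection{The comparison morphism}

Call $K\in D^+(\OO_Y)$ \emph{admissible} if $\R\Gamma_{Y_c}K\in D^{\ge c}$ for all $c$. Its \emph{Cousin complex} \cite[Chapter IV]{Har} has terms
\[
\cC^c(K)=j_{c*}j_c^*\cH^c_{Y_c}(K),
\]
and its differentials are the boundary maps of local cohomology.

There is a natural morphism $\epsilon\colon\cC(K)\to K$ in the derived category, given by Deligne's d\'ecalage. Take an injective resolution $I$ of $K$ in degrees $\ge0$, and set $F^c=\Gamma_{Y_c}I$, so that $\cC^c(K)=\cH^c(F^c/F^{c+1})$. The sheaves
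\[
T^c=\{a\in F^cI^c: da\in F^{c+1}\}
\]
form a subcomplex of $I$. It surjects onto $\cC(K)$ with kernel $F^{c+1}I^c+d(F^cI^{c-1})$ in degree $c$. This kernel is acyclic because $\cH^c(F^{c+1})=0$. Define $\epsilon$ by $\cC(K)\xleftarrow{\sim}T\to I$. On the last term it is the natural map $\cH^e_{Y_e}(K)[-e]\to K$.

\subsection{Stratified complexes}

Assume now that $\dim Y_c\le\dim Y-2c$.

\begin{definition}
A \emph{stratified complex} is a complex of coherent sheaves $K^0\to\dots\to K^e$ in which each nonzero $K^c$ is supported on $Y_c$ and is Cohen--Macaulay of pure dimension $\dim Y-2c$.
\end{definition}

For such a complex and $j<c$, \eqref{eq:depth} shows that $\R\Gamma_{Y_c}(K^j[-j])$ lies in degrees $\ge j+2(c-j)$. Hence the stupid truncation satisfies
\begin{equation}\label{eq:trunc}
\R\Gamma_{Y_c}(K^{<c})\in D^{\ge c+1}.
\end{equation}

\begin{lemma}\label{lem:unique}
A stratified complex $K$ is admissible, it is termwise isomorphic to $\cC(K)$, and $\epsilon$ is an isomorphism.
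\end{lemma}

\begin{proof}
By \eqref{eq:trunc}, $K$ is admissible and $K^c\to\cH^c_{Y_c}(K)$ is an isomorphism off $Y_{c+1}$. By \eqref{eq:depth}, $K^c=j_{c*}j_c^*K^c$. The resolution $K\to I$ factors through $T$ for reasons of support, and we have just shown that $K\to T\to\cC(K)$ is a termwise isomorphism. Hence $T\to I$ is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $K\in D^b_{\mathrm{coh}}(Y)$ be admissible and in $D^{\le e}$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\cC(K)^{<e}$ is a stratified complex, and $\epsilon$ is an isomorphism off $Y_e$;
\item $\cH^e_{Y_e}(K)\to\cH^e(K)$ is surjective.
\end{enumerate}
Then $\epsilon$ is an isomorphism and $\cC^e(K)$ is coherent.
\end{lemma}

\begin{proof}
The cone $Q$ of $\epsilon$ is supported on $Y_e$, so it is also the cone of $\R\Gamma_{Y_e}(\epsilon)$. By \eqref{eq:trunc}, this is a map between objects of $D^{\ge e}$ which is bijective on $\cH^e$. Thus $Q\in D^{\ge e}$. On the other hand, $\epsilon$ is a map between objects of $D^{\le e}$ which is surjective on $\cH^e$ by (b). Thus $Q\in D^{<e}$, and so $Q=0$. Coherence follows from the triangle $\cC^e(K)[-e]\to K\to\cC(K)^{<e}$.
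\end{proof}

\section{The Hilbert--Chow morphism}

Put $X=\Hilb^nS$ and $Y=S^{(n)}$. Besides compact surfaces we use $S=\CC^2$ with trivial bundles, where we work algebraically. The analytification of a stratified complex is stratified. So by relative GAGA and Lemma \ref{lem:unique}, the computations below on $\CC^2$ apply in every coordinate chart of a complex surface.

\subsection{Stratification}

Let $Y_c\subset Y$ be the set of cycles with at most $n-c$ distinct points. It has codimension $2c$, and $e=n-1$. The punctual Hilbert scheme of length $k$ is irreducible of dimension $k-1$ \cite{Br}. Hence $\pi^{-1}(Y_c)$ has codimension $c$, and $R^i\pi_*$ vanishes on coherent sheaves for $i\ge n$.

For a vector bundle $\cE$ on $X$, it follows from \eqref{eq:depth} that $\R\pi_*\cE$ is admissible. Its Cousin complex is the direct image of the Cousin complex of $\cE$ for the filtration $\pi^{-1}(Y_c)$, with last term $\pi_*\cH^{n-1}_{P_n}(\cE)$. Again by \eqref{eq:depth}, a section of $\cH^{n-1}_{P_n}(\cE)$ is determined by its restriction to a dense Zariski open subset of $P_n$.

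\subsection{Trivial coefficients}

\begin{prop}[Fu {\cite[Proposition 5.6]{Fu}}]\label{prop:Fu}
In $D^b_{\mathrm{coh}}(Y)$ one has
\[
\R\pi_*\Omega_X^p\cong\bigoplus_{\lambda\vdash n}\bigl(\iota_{\lambda*}\Omega_{S^\ell}^{p-n+\ell}\bigr)^{\Aut\lambda}[\ell-n],
\]
where $\ell$ is the number of parts of $\lambda$.
\end{prop}

The case of $\CC^2$ follows from that of $\mathbb{P}^2$. The right side is a stratified complex with zero differential, so it is the Cousin complex of the left side. In particular, $\R\pi_*\Omega^p_X$ satisfies condition (b) of Lemma \ref{lem:extend}, and
\begin{equation}\label{eq:h}
\h_k:=\pi_*\cH^{k-1}_{P_k}(\Omega^\bullet\otimes L_k)\cong\Omega_S^{\bullet-k+1}\otimes L^k.
\end{equation}

We normalize \eqref{eq:h} as follows. In coordinates, send a form $\alpha$ on $S$ to the product of the fundamental class $[P_k]\in\cH^{k-1}_{P_k}(\Omega^{k-1})$ with the pull-back of $\alpha$ by the centre of mass. On the smooth locus of $P_k$, this is the Gysin image of the pull-back of $\alpha$ under $P_k\to S$. So the map is injective and independent of the coordinates. By Proposition \ref{prop:Fu} its cokernel is generically zero on the diagonal. Being invariant under translations, the cokernel vanishes.

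\subsection{Top cohomology}

\begin{lemma}\label{lem:top}
Let $S=\CC^2$ and $n\ge2$. Let $V$ be $\OO(rE)$ with $r\ge1$, or $\OO^{[n]}/\OO$. Then $H^{n-1}(X,\Omega^p\otimes V)=0$ for all $p$.
\end{lemma}

\begin{proof}
The centre of mass gives $X=\CC^2\times X^0$, and $V$ is pulled back from $X^0$. By Proposition \ref{prop:Fu} and the K\"unneth formula, $\bigoplus_pH^{n-1}(X^0,\Omega^p)$ is a line, lying in degree $p=n-1$. Therefore $H^{n-1}(X,\Omega^\bullet)=\Omega^\bullet(\CC^2)\cdot c$ for any $c\in H^{n-1}(X^0,\Omega^{n-1})$ of nonzero degree on the punctual Hilbert scheme.

We can choose $c$ divisible by the top Chern class of $V$. If $V=\OO(rE)$, take $c=c_1(V)^{n-1}$, since $V$ is ample on the punctual Hilbert scheme. If $V=\OO^{[n]}/\OO$, take $c=c_{n-1}(V)$. Its degree is positive, because on the punctual Hilbert scheme the section $z$ of $V$ vanishes exactly at the point $(z,w^n)$.

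Since $V$ is globally generated and $H^{n-1}$ is right exact, $H^{n-1}(X,\Omega^\bullet\otimes V)$ is generated over $\Omega^\bullet(\CC^2)$ by the classes $c\cdot v$ with $v\in H^0(X,V)$. The Atiyah class $\mathrm{at}\in H^1(\Omega^1\otimes\mathcal{E}nd\,V)$ kills $v$, by its functoriality for $v\colon\OO\to V$. By the Cayley--Hamilton identity, $c_{\mathrm{top}}(V)\cdot\mathrm{id}$ is a polynomial in $\mathrm{at}$ without constant term, with Chern classes as coefficients. Hence $c\cdot v=0$.
\end{proof}

\subsection{The curvilinear chart}

Let $S=\CC^2$. Let $A_n=\CC^n/\fS_n$ be the space of monic polynomials $f(z)$ of degree $n$, and let $G$ be the space of polynomials $g(z)$ of degree at most $N$, where $N\ge n$. Define
\[
\Phi\colon A_n\times G\to\Hilb^n\CC^2,\qquad(f,g)\mapsto(f(z),\,w-g(z)).
\]
This is an affine bundle over the open set on which $1,z,\dots,z^{n-1}$ is a frame of $\OO^{[n]}$. That open set meets the irreducible variety $P_n$. For coprime $f,f'$ we have $\Phi(ff',g)=\Phi(f,g)\sqcup\Phi(f',g)$. With our normalization of \eqref{eq:h},
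\begin{equation}\label{eq:gysin}
\Phi^*\alpha=i_*\gamma^*\alpha\qquad(\alpha\in\h_k),
\end{equation}
where $i\colon\CC\times G\to A_k\times G$ sends $(c,g)$ to $((z-c)^k,g)$.

\section{Proof of the main result}\label{sec:main}

Put $\cE_n=\bigoplus_p\Omega^p\otimes\cF_n$, $K_n=\R\pi_*\cE_n$ and $\cB_k=\bigoplus_p\cB_k^p$. We place $\cB_k$ in cohomological degree $k-1$ and write $\cB=\bigoplus_k\cB_k$.

\subsection{Factorization}

A cycle $\sum k_is_i$, with distinct $s_i$, has a neighbourhood $\prod U_i^{(k_i)}$, where the $U_i$ are disjoint coordinate balls. Over it, $X$ is $\prod\Hilb^{k_i}U_i$, and the cotangent and tautological bundles are external direct sums. So on this neighbourhood
\begin{equation}\label{eq:fact}
\cE_n\cong\boxtimes_i\,\cE_{k_i},\qquad K_n\cong\boxtimes_i\,K_{k_i}.
\end{equation}
These isomorphisms are associative and supercommutative. The term $rn$ in the parity accounts for the sign in the determinant of a direct sum. Let $\sigma$ denote the finite maps given by addition of cycles.

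\begin{prop}\label{prop:key}
The complex $\cC(K_n)$ is stratified, and $\epsilon\colon\cC(K_n)\to K_n$ is an isomorphism. Its terms are
\begin{equation}\label{eq:terms}
\cC^{n-\ell}(K_n)\cong\Bigl(\bigoplus_{k_1+\dots+k_\ell=n}\sigma_*(\cB_{k_1}\boxtimes\dots\boxtimes\cB_{k_\ell})\Bigr)^{\fS_\ell},
\end{equation}
where $\fS_\ell$ acts with Koszul signs.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. An external product of stratified complexes is stratified. By \eqref{eq:fact} and Lemma \ref{lem:unique}, $\epsilon$ is therefore an isomorphism off the small diagonal, and there $\cC(K_n)=\boxtimes_i\cC(K_{k_i})$ locally.

For $\ell\ge2$, taking last terms in this identity proves \eqref{eq:terms} off $Y_{n-\ell+1}$. The right side of \eqref{eq:terms} is Cohen--Macaulay of dimension $2\ell$, since it is a direct summand of a finite direct image of such a sheaf. Both sides thus equal the direct images of their restrictions to $Y\setminus Y_{n-\ell+1}$, and \eqref{eq:terms} holds on $Y$. For $\ell=1$ it is the definition of $\cB_n$. This verifies condition (a) of Lemma \ref{lem:extend}.

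Locally on $Y$, the bundle $L_n$ is trivial and tautological bundles are generated by sections. So, locally on $Y$ and in each degree, $\cE_n$ is a quotient of some $(\Omega^p)^{\oplus m}$. Since $R^{n-1}\pi_*$ is right exact, condition (b) for $K_n$ follows from condition (b) for $\R\pi_*\Omega^p$.

Hence $\epsilon$ is an isomorphism and $\cB_n$ is coherent. On $\CC^2$, translations preserve $\cB_n$ and act transitively on the small diagonal. So $\cB_n$ is zero or Cohen--Macaulay of dimension $2$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Write $b_1\cdots b_\ell$ for the sum of all permutations of $b_1\boxtimes\dots\boxtimes b_\ell$ in \eqref{eq:terms}, and define $\{b,b'\}:=d(bb')$. This operation is supersymmetric of degree one. We claim that
\begin{equation}\label{eq:CE}
d(b_1\cdots b_\ell)=\sum_{i<j}\pm\{b_i,b_j\}\prod_{h\ne i,j}b_h,
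\end{equation}
with Koszul signs. A section of $\cC^{n-\ell+1}(K_n)$ is determined by its germs at cycles with exactly $\ell-1$ distinct points. Near such a cycle the complex is an external product of $\ell-1$ Cousin complexes, and \eqref{eq:CE} is the Leibniz rule for its last differential. Now $d^2=0$ for $\ell=3$ is the Jacobi identity for $\g=\cB[-1]$, and \eqref{eq:CE} is the Chevalley--Eilenberg differential.

(ii) Let $\cB\to\cG$ be a bounded resolution by soft sheaves to which the Lie structure extends. A canonical choice is $\cG=\mathcal{A}_S^\bullet\otimes_\CC\cB$, where $\mathcal{A}_S^\bullet$ is the smooth de Rham complex. By $\R\Gamma(S,\g)$ we mean the dg Lie superalgebra $\Gamma(S,\cG)[-1]$.

Define complexes $\cC_\CC(\cB)$ and $\cC_\CC(\cG)$ on $\bigsqcup_nS^{(n)}$ by \eqref{eq:terms} and \eqref{eq:CE}, using external tensor products over $\CC$, and adding the internal differential in the second case. There are maps of complexes
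\[
\bigoplus_n\cC(K_n)\longleftarrow\cC_\CC(\cB)\longrightarrow\cC_\CC(\cG).
\]
As $S$ is compact, the K\"unneth formula holds for sheaves of vector spaces and also for coherent sheaves \cite{Ka}. So the left map induces an isomorphism on the cohomology of each term, hence on hypercohomology. The right map is a quasi-isomorphism. By the K\"unneth formula its target has acyclic terms, and its global sections form the Chevalley--Eilenberg complex $\Sym^\bullet\Gamma(S,\cG)$. Proposition \ref{prop:key} now gives the isomorphism. The last assertion follows from the homological perturbation lemma, applied to a retraction of $\Gamma(S,\cG)$ onto its cohomology.

(iii) Filter $\cB_k^p$ by the powers of the ideal of the small diagonal. The associated graded is a coherent $\OO_S$-module $\mathcal{V}$, functorial in $(S,L,W)$. It is locally free by translation invariance. Let $B_k^p$ be its fibre at $0\in\CC^2$, graded by the action of the homotheties.

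Let $\phi$ be a germ of automorphism of $(\CC^2,0,L,W)$. Its conjugates $\phi_u$ by homotheties extend to a holomorphic family over a disc $\mathbb{D}$, with $\phi_1=\phi$ and $\phi_0$ the linear part of $\phi$. The action of $\phi_u$ on $B_k^p$ is holomorphic in $u$, by functoriality of the Cousin complex of $K_k\boxtimes\OO_{\mathbb{D}}$. The existence of the limit at $u=0$ says that $\phi$ preserves the filtration by homothety weights, and acts on the graded pieces through $\phi_0$. Scalars on $L$ act with weight $k$. So $\mathcal{V}$ has a filtration with associated graded $B_k^p(\Omega_S^1,W)\otimes L^k$.

Finally, let $S=\CC^2$, so that $Y$ is affine. By Proposition \ref{prop:key}, the supercharacter of $\bigoplus_nH^*(X,\cE_n)$ is that of $\Sym^\bullet\Gamma(\cB)$. This is the right side of \eqref{eq:char}, with $b_k^p$ replaced by the supercharacter of $B_k^p$. By the localization formula \cite[\S3]{Hai}, it is also the left side: at the monomial ideal $\lambda$, the cotangent weights are the $\chi$, and $\OO^{[n]}$ has character $B_\lambda$.
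\end{proof}

\section{Determinant line bundles}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The bracket comes from maps of coherent sheaves $\sigma_*(\cB_a\boxtimes\cB_b)\to\cB_{a+b}$. Iterating them gives the map in the statement, and we may assume $S=\CC^2$. By Proposition \ref{prop:key}, the quotient of $\Gamma(\cB_k)$ by the brackets is $H^{k-1}(\Hilb^k\CC^2,\cE_k)$. It vanishes for $k\ge2$ by Lemma \ref{lem:top}. So $\Gamma(\g)$ is generated in weight one, and is spanned by left-normed brackets of generators. This proves surjectivity.

Let $b\in\Gamma(\cB_k)$ be the image of $\omega$. Pull the Cousin complex back along the flat map $\CC^k\times G\to A_k\times G\to\Hilb^k\CC^2$. The form $\omega$ gives a rational section of the pull-back of $\cE_k$. Let $\partial\omega$ be its iterated boundary along the flag
\[
\{z_1=z_2\}\supset\{z_1=z_2=z_3\}\supset\dots\supset\{z_1=\dots=z_k\}.
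\]
We claim that the pull-back of $b$ is a nonzero constant times the $\fS_k$-symmetrization of $\partial\omega$. Indeed, for $b'\in\cB_{k-1}$, the pull-back of $b'\omega_k$ is proportional to the symmetrization of $b'\boxtimes\omega_k$. The first $k-2$ boundaries are taken where $z_k$ differs from the other $z_i$, so they commute with $\boxtimes\,\omega_k$. The claim follows by induction on applying $d$.

Trivialize $\Phi^*\OO(E)$ by $1\wedge z\wedge\dots\wedge z^{k-1}$. Over distinct points, this frame is $\Delta=\prod_{i<j}(z_j-z_i)$ times the frame given by \eqref{eq:fact}. So $\omega$ becomes the rational form $\pm\gamma^*\omega/\Delta^r$.

The map $\Phi$ is smooth and its image meets $P_k$. Hence $b=0$ if and only if
\[
\Phi^*b\in H^{k-1}_{\mathrm{diag}}(A_k,\Omega^\bullet)\otimes\Omega^\bullet(G)
\]
vanishes. The wedge pairing on $\Omega^\bullet_{A_k}$ is perfect. So this happens if and only if, for every $\beta\in\Omega^\bullet(A_k)$, the component of $\Phi^*b\wedge\beta$ in
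\[
H^{k-1}_{\mathrm{diag}}(A_k,\Omega^k)\otimes\Omega^\bullet(G)=H^{k-1}_{\mathrm{diag}}(\CC^k,\Omega^k)^{\fS_k}\otimes\Omega^\bullet(G)
\]
vanishes. A class in $H^{k-1}_{\mathrm{diag}}(\CC^k,\Omega^k)$ is zero exactly when its products with all polynomials have zero residue along the fibres of $z_1+\dots+z_k$. This residue is $\fS_k$-invariant. So for an invariant class, symmetric polynomials suffice, and they can be absorbed into $\beta$. By the same invariance, all the translates of $\partial\omega$ contribute the same residue, which is \eqref{eq:res} up to sign.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:syz}]
Let $r=1$ and $k\ge2$. A $k$-form on $A_k$ is a multiple of $\Delta\,dz_1\cdots dz_k$, so it leaves no pole in \eqref{eq:res}. Hence $\cB_k^0=0$. Therefore $\cB_k^1$ is spanned by the images of the forms $\alpha\boxtimes\varphi_2\boxtimes\dots\boxtimes\varphi_k$, with $\alpha$ a $1$-form and the $\varphi_i$ functions.

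Only forms $\beta$ of degree $k-1$ can contribute to their residues. Such a $\beta$ is the contraction of $\Delta\,dz_1\cdots dz_k$ with a vector field $v$ on $A_k$. Differentiating $f(z_1)=0$ gives
\[
\frac{dz_1\wedge\beta}{\Delta}=v(z_1)\,dz_1\cdots dz_k=-\frac{(vf)(z_1)}{\prod_{j>1}(z_1-z_j)}\,dz_1\cdots dz_k,
\]
where $vf$ is an arbitrary polynomial of degree $<k$. The poles are simple. So a sum of the above forms satisfies \eqref{eq:res} if and only if $\sum\varphi_2\cdots\varphi_k\,\alpha$ restricts to zero on every curve $w=g(z)$, that is, if and only if it vanishes.

Thus $\cB_k^1\cong\Omega_S^1\otimes L^k$, and the bracket with the odd sheaf $\cB_1^0=L$ is multiplication. Under the vanishing hypotheses, the part of the Chevalley--Eilenberg complex with $p=1$ and weight $n$ is quasi-isomorphic to the Koszul complex with terms $\bigwedge^{n-k}H^0(L)\otimes M_k$ in degree $q=k-1$.
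\end{proof}

\section{Tautological bundles}

In this section $K_n=\R\pi_*(\Omega^\bullet\otimes L_n)$. By Proposition \ref{prop:Fu}, the corresponding sheaf $\cB$ is $\h=\bigoplus\h_k$, with zero bracket.

\subsection{The universal ideal sheaf}

Let $\cI$ be the ideal of the universal subscheme $Z\subset X\times S$. Put $\pi'=\pi\times\mathrm{id}_S$ and
\[
K_n'=\R\pi'_*(\Omega_X^\bullet\otimes L_n\otimes\cI).
\]
For $0\le c\le n$, let $Y_c'\subset Y\times S$ be the set of pairs $(\zeta,s)$ such that $\zeta$ has at most $n-c$ distinct points other than $s$. It has codimension $2c$, and $Y'_n\cong S$. Its preimage has codimension at least $c$ in $X\times S$. Since $Z$ is finite and flat over $X$, it is Cohen--Macaulay, and it meets this preimage in codimension at least $c-1$. So $K_n'$ is admissible by \eqref{eq:depth}. Define
\[
\cN_n:=\cC^n(K'_n),
\]
placed in degree $n$. Thus $\cN_0=\OO_S$.

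\begin{prop}\label{prop:ideal}
The complex $\cC(K'_n)$ is stratified and represents $K'_n$. Its terms are
\[
\cC^{n-\ell}(K'_n)\cong\Bigl(\bigoplus_{k_1+\dots+k_\ell+m=n}\sigma_*(\h_{k_1}\boxtimes\dots\boxtimes\h_{k_\ell}\boxtimes\cN_m)\Bigr)^{\fS_\ell}.
\]
Through the projection to $S$, each $\cN_m$ is a vector bundle, and $\cN=\bigoplus\cN_m$ is a supercommutative $\OO_S$-algebra generated by the sections $\hat\alpha:=d(\alpha\otimes1)$, $\alpha\in\h$. The differential is the $\cN$-linear derivation extending $\alpha\mapsto\hat\alpha$.
\end{prop}

\begin{proof}
Near $(\sum k_is_i+ms,s)$, with $s$ and the $s_i$ distinct, we have $K_n'\cong(\boxtimes_iK_{k_i})\boxtimes K_m'$. Off $Y'_n$ we have $m<n$. So the induction of Proposition \ref{prop:key} applies, now with $e=n$. Condition (b) of Lemma \ref{lem:extend} is automatic, because $\cH^n(K_n')=0$ for $n\ge1$. This gives the first two assertions. Translation invariance shows that $\cN_m$ is locally free over $S$.

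For $\alpha\in\h_k$, consider the $\OO_S$-linear operator $\nu\mapsto d(\alpha\otimes\nu)$ on $\cN$. As in \eqref{eq:CE}, $d(\alpha_1\cdots\alpha_\ell\otimes\nu)$ is the sum of the terms obtained by letting one $\alpha_i$ act on $\nu$, since the bracket on $\h$ is zero. The relation $d^2=0$ says that these operators supercommute. The vanishing of $\cH^n(K'_n)$ for $n\ge1$ says that they generate $\cN$ from $\cN_0$. So $\cN$ is a cyclic module over a supercommutative algebra, and is therefore a quotient algebra.
\end{proof}

The map $\alpha\mapsto\hat\alpha$ is a differential operator, because it comes from a linear map of $\h_k\boxtimes\OO_S$ to a coherent sheaf supported on the diagonal.

The inclusion $\cI\subset\OO$ induces $\cC(K'_n)\to\cC(K_n)\boxtimes\OO_S$. Checking at the general points of the strata shows that this is the projection onto the terms with $m=0$. So the subcomplex $\cC_n^+$ of terms with $m>0$ satisfies
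\begin{equation}\label{eq:plus}
\cC_n^+\cong\R\pi'_*(\Omega_X^\bullet\otimes L_n\otimes\OO_Z)[-1].
\end{equation}

\subsection{The algebra $\cN$}

Let $S=\CC^2$, and identify sheaves on affine varieties with their modules of sections. Let $R=\CC[z,w]$ be the ring of functions on the last factor $S$.

\begin{lemma}\label{lem:gen}
For $\varphi\in\CC[z,w]$ and $\alpha\in\h_n$, we have $\widehat{\varphi\alpha}\equiv\varphi\hat\alpha$ modulo $(\cN_{>0})^2$. Hence the $R$-algebra $\cN$ is generated by the $\hat\alpha$ with $\alpha\in\{1,dz,dw,dz\,dw\}\subset\h_k$, $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:plus}, the weight $n$ part of $\cN_{>0}/(\cN_{>0})^2$ is $H^n(\cC_n^+)=H^{n-1}(X,\Omega^\bullet\otimes\OO^{[n]})$. Up to sign, the class of $\hat\alpha$ is the image of $\alpha\in H^{n-1}(X,\Omega^\bullet)$ under $\OO\to\OO^{[n]}$. The function $\frac1n\tr\varphi$ on $Y$ acts on $\h_n$ as multiplication by $\varphi$. So $\varphi\hat\alpha-\widehat{\varphi\alpha}$ corresponds to the product of $\alpha$ with the section $\varphi-\frac1n\tr\varphi$ of $\OO^{[n]}$. This section lies in the trace-free summand, which is isomorphic to $\OO^{[n]}/\OO$. The product vanishes by Lemma \ref{lem:top} if $n\geq2$, and trivially if $n=1$.
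\end{proof}

\begin{lemma}\label{lem:rho}
There is an algebra homomorphism from the fibre of $\cN$ at $0$ which sends $\hat\alpha$ to $\rho_k(\alpha)$ for all $\alpha\in\h_k$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Omega^\bullet(G)/(g_0)$ and $e_n=z_1\cdots z_n$. Under $(\Phi,0)\colon A_n\times G\to X\times S$, the ideal $\cI$ generates the ideal $(e_n,g_0)$. So $\eta\mapsto\Phi^*\eta/e_n$ takes local sections of $\Omega_X^\bullet\otimes\cI$ to regular forms on $A_n$ with coefficients reduced modulo $g_0$.

When $g_0=0$, the preimage of $Y'_c$ is defined by the condition that $f$ has at most $n-c$ distinct nonzero roots. This condition has codimension $c$ in $A_n$. We therefore get a map from $\cC(K'_n)$ to the Cousin complex of $\Omega^\bullet_{A_n}\otimes\Lambda$. Multiply it by the even form
\[
\beta_n=\exp\sum_i\tau(z_i),
\]
a power series in the $a_j,\theta_j$ with coefficients in $\Omega^\bullet(A_n)$. Keep the component of top degree along $A_n$, and call the resulting map of complexes $\Psi_n$. It takes values in the Cousin complex of $\omega_{A_n}$, with coefficients in $\Lambda[[a_j,\theta_j]]$. For $\nu\in\cN_n$ put
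\[
\rho(\nu)=t^n\textstyle\int\Psi_n(\nu).
\]
Here $\int\colon H^n_0(A_n,\omega)\to\CC$ is the residue. We normalize it to be $1$ on the class of a point, so that it is multiplicative for external products. Clearly $\rho(1)=1$, and $\rho$ factors through the fibre at $0$.

We use that the trace for a finite morphism of smooth varieties is a map between the Cousin complexes of the canonical sheaves, compatible with residues \cite[Chapters VI--VII]{Har}. On the image of the map $i$ in \eqref{eq:gysin}, we have $e_k=c^k$ and $\beta_k=e^{k\tau(c)}$. Hence
\[
\rho(\hat\alpha)=t^k\textstyle\int d\,\Psi_k(\alpha\otimes1)=\rho_k(\alpha).
\]

Now let $\mu\colon A_k\times A_n\to A_{k+n}$ be multiplication of polynomials. It is finite. It is \'etale along the curve $\{((z-c)^k,z^n):c\ne0\}$, which it maps isomorphically onto its image. Since $\Phi$, $e_n$ and $\beta_n$ are multiplicative,
\[
\Psi_{k+n}(\alpha\otimes\nu)=\mu_*\bigl(\Psi_k(\alpha\otimes1)\times\Psi_n(\nu)\bigr).
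\]
Applying $d$ and then $\int$ gives $\rho(\hat\alpha\nu)=\rho(\hat\alpha)\rho(\nu)$. As the $\hat\alpha$ generate $\cN$, the map $\rho$ is a homomorphism.
\end{proof}

\begin{prop}\label{prop:free}
The supercommutative $R$-algebra $\cN$ is free on the generators of Lemma \ref{lem:gen}, and $\rho$ is injective on its fibre at $0$.
\end{prop}

\begin{proof}
We have $\rho_1(dz)=t$. Modulo terms of degree at least two in the $a_j,\theta_j,g_j,dg_j$, formula \eqref{eq:rho} gives
\[
\rho_k(1)\equiv kt^k\theta_k,\qquad\rho_k(dz)\equiv kt^ka_{k-1}\ \ (k\ge2),\qquad\rho_k(dw)\equiv kt^kg_k,\qquad\rho_k(dz\,dw)\equiv t^kdg_{k-1}.
\]
These leading terms involve distinct variables. So the supercommutative monomials of weight $n\le N$ in the generators have linearly independent images under $\rho$. In each weight, the surjection from the free algebra to $\cN$ is thus a surjection of vector bundles which is injective on one fibre. It is therefore an isomorphism.
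\end{proof}

\subsection{Cohomology and direct images}

\begin{proof}[Proof of Theorem \ref{thm:taut}]
Both $\hat\alpha(s)$ and $\rho_k(\alpha)$ depend on a finite jet of $\alpha$. So the description of the fibres follows from Lemma \ref{lem:rho} and Proposition \ref{prop:free}. By Lemma \ref{lem:gen}, $\alpha\mapsto\hat\alpha$ induces an $\OO_S$-linear map $\h\to\cN_{>0}/(\cN_{>0})^2$. By Proposition \ref{prop:free}, it identifies $\operatorname{gr}\cN$ with the free supercommutative algebra on $\h[-1]$, in which an $i$-form has parity $i+1$. This proves (i).

Tensoring \eqref{eq:plus} with $F$ shows that $H^{\bullet,q}(X,L_n\otimes F^{[n]})$ is the hypercohomology of $\cC_n^+\otimes F$ in degree $q+1$. Holomorphic differential operators extend to Dolbeault complexes. The argument of Theorem \ref{thm:main}(ii), applied to the Dolbeault resolutions of $\h$ and $F\otimes\cN_{>0}$, therefore computes this hypercohomology by
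\[
\Sym^\bullet A^{0,\bullet}(S,\h)\otimes A^{0,\bullet}(S,F\otimes\cN_{>0}),
\]
with differential $\bar\partial$ plus the derivation $\alpha\mapsto\hat\alpha$. The chosen representatives give a quasi-isomorphism $\mathbb{H}\to A^{0,\bullet}(S,\h)$. The complex in (ii) is then a subcomplex, and filtering by the number of factors shows that the inclusion is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Take $L$ trivial. We claim that
\begin{equation}\label{eq:inj}
R^q\pi'_*(\Omega_X^p\otimes\cI)\longrightarrow R^q\pi_*\Omega_X^p\boxtimes\OO_S=\bigoplus_{\ell=n-q}\bigl((\iota_\lambda\times\mathrm{id})_*(\Omega_{S^\ell}^{p-q}\boxtimes\OO_S)\bigr)^{\Aut\lambda}
\end{equation}
is injective, and that its image consists of the sections vanishing on the $D_\ell$. Granting this, $R^q\pi'_*(\Omega_X^p\otimes\OO_Z)$ is the cokernel of \eqref{eq:inj}. Its support is finite over $Y$, so the theorem follows by tensoring with $F$ and pushing forward to $Y$.

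The claim is local on $Y\times S$, so let $S=\CC^2$. By Proposition \ref{prop:ideal}, the sum of the maps \eqref{eq:inj} is induced by the map of dg algebras
\[
\Sym_R^\bullet(R\otimes\h)\otimes_R\cN\longrightarrow\Sym_R^\bullet(R\otimes\h)
\]
which kills $\cN_{>0}$. Write $R\otimes\h=\h'\oplus\h''$, where $\h'$ is spanned over $R$ by the constant forms, and $\h''$ consists of the sections vanishing on the diagonal of $S\times S$.

By Proposition \ref{prop:free}, $\Sym_R^\bullet\h'\otimes_R\cN$ is a Koszul resolution of $R$. Filtering by the degree in $\h''$, we see that the cohomology $H$ of the source maps isomorphically onto the quotient $\Sym_R^\bullet\h''$ of the target. In particular, $H$ injects into the target.

For $\alpha\in\h''$, Lemma \ref{lem:gen} gives $\hat\alpha=\sum\hat\alpha_i\nu_i$ with $\nu_i\in\cN_{>0}$. Then $\alpha-\sum\alpha_i\otimes\nu_i$ is a cycle mapping to $\alpha$. So the image of $H$ contains the subalgebra $\Sym_R^\bullet\h''$, and hence equals it.

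Finally, let $J\subset R\otimes R$ be the ideal of the diagonal. Since $R\otimes R=R\oplus J$, the $\ell$-th tensor power of $J$ over $R$ is the intersection of the ideals of the loci $\{s_i=s\}$. This is the ideal of $D_\ell$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:numbers}]
By the last paragraph, the ideal of $D_\ell$ is resolved by the tensor product of the $\ell$ complexes $\OO\to\OO_{\{s_i=s\}}$. Its terms are indexed by the set of points $s_i$ required to equal $s$. Summing over $\lambda$ and taking invariants, the series in question is the graded super Euler characteristic of
\[
\Sym^\bullet\mathbb{H}\otimes\R\Gamma\bigl(S,F\otimes\Sym^{>0}_{\OO_S}(\h[-1])\bigr)[1].
\]
Here the two displayed shifts affect the signs but not the power of $y$. The class of $\h$ is $\sum_ku_kL^k(1-x\Omega_S^1+x^2\omega_S)$, which gives the formula. The last two assertions follow from the Leray spectral sequence and Serre vanishing.
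\end{proof}

\section{Final remarks and questions}\label{sec:final}

Taking torus characters in Propositions \ref{prop:ideal} and \ref{prop:free} gives, in the notation of \eqref{eq:char},
\[
\sum_\lambda t^{|\lambda|}\bigl(1-(1-q_1)(1-q_2)B_\lambda\bigr)\prod_\chi\frac{1-x\chi}{1-\chi}
=\Exp\Bigl[\frac{t\,(q_1+q_2-q_1q_2)(1-xq_1)(1-xq_2)}{(1-xt)(1-q_1)(1-q_2)}\Bigr].
\]
After a change of variables, this is the identity proved with vertex operators in \cite{CRV}, extending a conjecture of \cite{HLRV}. Theorem \ref{thm:direct} lifts it to sheaves on an arbitrary surface.

Theorem \ref{thm:line} gives all the relations of $\g$, but not a minimal set of them. On $\CC^2$, the minimal relations of weight $n$ form the second Lie algebra homology, which is $H^{n-2}(\Hilb^n\CC^2,\Omega^\bullet\otimes\OO(rE))$ by Proposition \ref{prop:key}.

\begin{question}
Does this group vanish for $r\ge2$ and $n\ge3$, so that $\g$ is quadratic?
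\end{question}

Our argument needs the coefficient bundle, or its dual, to be generated by sections relative to $\pi$. It does not apply to mixed tensors.

\begin{question}
Is there a similar description of $H^{p,q}(\Hilb^nS,\mathcal{E}nd\,F^{[n]})$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AB} D.~Arinkin, R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010).
\bibitem{BS} C.~B\u{a}nic\u{a}, O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.
\bibitem{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc., 2004.
\bibitem{BFK} P.~Belmans, L.~Fu, A.~Krug, \emph{Hochschild cohomology of Hilbert schemes of points on surfaces}, arXiv:2309.06244.
\bibitem{Br} J.~Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\CC\{x,y\}$}, Invent. Math. 41 (1977).
\bibitem{CRV} E.~Carlsson, F.~Rodriguez Villegas, \emph{Vertex operators and character varieties}, arXiv:1603.09267.
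\bibitem{Da} G.~Danila, \emph{Sur la cohomologie d'un fibr\'e tautologique sur le sch\'ema de Hilbert d'une surface}, J. Algebraic Geom. 10 (2001).
\bibitem{Du} I.~Dumanski, \emph{Perverse coherent sheaves on symplectic singularities}, arXiv:2510.22541.
\bibitem{Fu} L.~Fu, \emph{Twisted Hodge groups and deformation theory of Hilbert schemes of points on surfaces via Hodge modules}, arXiv:2412.09975.
\bibitem{Go} L.~G\"ottsche, \emph{Refined Verlinde formulas for Hilbert schemes of points and moduli spaces of sheaves on K3 surfaces}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).
\bibitem{GS} L.~G\"ottsche, W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).
\bibitem{Hai} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).
\bibitem{Har} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
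\bibitem{HLRV} T.~Hausel, E.~Letellier, F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. 234 (2013).
\bibitem{Ka} L.~Kaup, \emph{Eine K\"unnethformel f\"ur Fr\'echetgarben}, Math. Z. 97 (1967).
\bibitem{Kr} A.~Krug, \emph{Tensor products of tautological bundles under the Bridgeland--King--Reid--Haiman equivalence}, arXiv:1211.1640.
\bibitem{Sc} L.~Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. 150 (2009).
\bibitem{Vo} C.~Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. 4 (2002).
\bibitem{Xi} Z.~Xin, \emph{Perverse-Hodge complexes for Lagrangian fibrations and symplectic resolutions}, arXiv:2503.14890.
\end{thebibliography}

\end{document}
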